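\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Polyhedral Voronoi Diagrams of Lines and Polyhedra in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Voronoi diagrams in three dimensions under the distance function of a fixed
convex polytope, such as the $L_1$ or the $L_\infty$ metric.
We prove that the diagram of disjoint polyhedra of total complexity $n$, in general
position, has $O(n^2\alpha(n)\log n)$ vertices, where $\alpha$ is the inverse Ackermann
function. This removes the factor $n^\eps$ from the bound of Koltun and Sharir.
If the coordinates are integers bounded by a polynomial in $n$, the bound improves to
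$O(n^2\alpha(n)\log\log n)$, which is new even for lines.
We also show that the $\Omega(n^2\alpha(n))$ lower bound of Chew, Kedem, Sharir, Tagansky,
and Welzl is not tight: for every three-dimensional polytope, there are $n$ lines whose
diagram has $\Omega(n^2\alpha(n)^2)$ vertices.
The upper bounds rest on a reduction of the whole problem to a single type of vertex,
an empty tetrahedron with two contacts on each of two opposite edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the following combinatorial question:
\begin{quote}
\textit{How many vertices can the Voronoi diagram of $n$ lines, or of disjoint polyhedra of
total complexity $n$, have in $\Real^3$ when the unit ball is a fixed convex polytope $Q$?}
\end{quote}
For lines, Chew, Kedem, Sharir, Tagansky, and Welzl~\cite{CKSTW} proved in 1995 that the
answer is between $\Omega(n^2\alpha(n))$ and $O(n^2\alpha(n)\log n)$.
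Koltun and Sharir~\cite{KS} extended this upper bound to segments. For polyhedra they
obtained the weaker bound $O(n^{2+\eps})$, for any $\eps>0$.
These results left open whether the factor $n^\eps$ can be removed, and whether
$n^2\alpha(n)$ is the true order of growth. We answer both questions, and we lower the
logarithmic factor for inputs of bounded precision.
\begin{enumerate}[(1)]
\item For disjoint polyhedra, the number of vertices is $O(n^2\alpha(n)\log n)$
(Theorem~\ref{thm:upper}).
\item For every $Q$, there are $n$ lines with $\Omega(n^2\alpha(n)^2)$ vertices
(Theorem~\ref{thm:lower}).
\item If $Q$ has integer vertices and the sites have integer coordinates of absolute value
at most $U\ge n$, then the number of vertices is $O(n^2\alpha(n)\log\log U)$
(Theorem~\ref{thm:integer}).
\end{enumerate}
We do not determine the exact order of growth. For arbitrary real coordinates, a factor
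$\log n/\alpha(n)$ remains between (1) and (2).

A vertex of the diagram corresponds to an empty homothetic copy of $Q$ that is fixed by its
contacts with the sites. Our main step is to delete the vertices of $Q$ one at a time, and
to charge the empty copies of $Q$ to empty copies of the smaller polytopes. Each deletion
loses only a constant factor, and only one type of contact escapes the charging: a
tetrahedron that touches two sites with one edge and two more with the opposite edge.
We then count these tetrahedra by random sampling. The same type of contact gives the
lower bound.

\paragraph*{Related work.}
For point sites, the worst-case complexity is quadratic; see Boissonnat et al.~\cite{BSTY}
for the $L_1$, $L_\infty$, and simplicial distances, and Icking and Ma~\cite{IM} for general
polytopes. It matters that $Q$ is fixed, since Aronov et al.~\cite{ACDG} constructed convex
distance functions under which $n$ points have $\Omega(n^3)$ Voronoi vertices.
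Chew~\cite{Chew} bounded the number of changes in the planar $L_1$ diagram of linearly
moving points by $O(n^2\alpha(n))$, which corresponds to lines and a two-dimensional $Q$.
For lines under the Euclidean metric, the general bound on lower envelopes gives
$O(n^{3+\eps})$~\cite{Sharir}; see \cite{KSe,PH} for better bounds on special families.

Several tools that we use come from earlier work. The envelope argument of
Lemma~\ref{lem:outer} and the idea of shrinking an empty copy while keeping its contacts
are from \cite{CKSTW,KS}. Charging a vertex to a face of which it is the highest point is
Seidel's argument~\cite{Seidel}. The quadrilaterals and cubes of
Section~\ref{sec:free} are analogous to the special quadrilaterals of Aronov, Sharir, and
Tagansky~\cite{AST} and the special cubes of Pach, Safruti, and Sharir~\cite{PSS}.
The sampling in Section~\ref{sec:number} follows Clarkson and Shor~\cite{CS} and
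Tagansky~\cite{Tagansky}. Products of two envelopes of segments were used to obtain lower
bounds with a factor $\alpha(n)^2$ for vertical decompositions and
overlays~\cite{BGH,KW}; we realize such a product with full lines as Voronoi sites.

Section~\ref{sec:pre} gives the definitions and the general position assumption.
Section~\ref{sec:free} reduces the problem to tetrahedra.
Section~\ref{sec:number} proves the upper and lower bounds for arbitrary sites, and
Section~\ref{sec:integer} treats sites with integer coordinates.

\section{Preliminaries}\label{sec:pre}

Let $Q\subset\Real^3$ be a convex polytope with the origin in its interior. All hidden
constants may depend on $Q$. The distance from a point $t$ to a closed set $s$ is
\[ d_Q(t,s):=\min\{\rho\ge0 \mid (t+\rho Q)\cap s\ne\emptyset\}. \]
The \emph{sites} are pairwise disjoint points, segments, lines, or polyhedra, not
necessarily convex, of total complexity $n$. A \emph{placement} is a pair
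$(t,\rho)\in\Real^3\times(0,\infty)$, which we also view as the set $t+\rho Q$.
It is \emph{free} if no site meets its interior. The vertices of the Voronoi diagram
correspond to the free placements that are rigidly fixed by their contacts.

We clip each line to a segment long enough to contain its contact points at all vertices,
and we triangulate the boundaries of the polyhedra. This gives $O(n)$ points, segments, and
triangles with disjoint relative interiors, called \emph{pieces}.
As in \cite{CKSTW,KS}, the sites are in general position, so that a vertex is of one of two
kinds.
\begin{itemize}
\item A vertex of the placement lies on an edge of a site, or a vertex of a site lies on an
edge of the placement, where edges are closed. The argument of Lemma~\ref{lem:outer} below,
which does not need disjoint pieces, bounds the number of these vertices by
$O(n^2\alpha(n))$.
\item The vertex is \emph{regular}. This means that the placement touches the sites at
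exactly four points and that, if $\Sigma_i$ is the union of the pieces containing the $i$-th
point, the map $\gamma(t,\rho):=(d_Q(t,\Sigma_i)-\rho)_{i=1}^4$ is affine and invertible
near the vertex.
\end{itemize}

We will replace $Q$ by the convex hulls of subsets of its vertices, and these may be flat.
We thus work in the following setting. The \emph{body} $K$ is a convex polytope of any
dimension, with vertex set $V$ of constant size. The set $S$ consists of $n$ pairwise
disjoint simplices, again called sites. Either $K$ or every site is three-dimensional.
The \emph{obstacle} of $s\in S$ is the four-dimensional convex polyhedron
\[ O_s:=\{(t,\rho)\mid \rho>0,\ t\in s-\rho K\}, \]
and a placement of $K$ is free if it is in the interior of no obstacle.
Every face of $O_s$ comes from a face $\sigma$ of $s$ and a face $g$ of $K$.
We call $S$ \emph{generic} if
\begin{quote}
\textit{every proper face $\sigma-g$ of $s-K$ has dimension $\dim\sigma+\dim g$, and the
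affine hulls of any faces of distinct obstacles meet transversally or not at all.}
\end{quote}
The second condition can be achieved by translating the sites independently. Both conditions
hold when $n^{O(1)}$ nonzero polynomials of bounded degree in the coordinates of the sites
do not vanish.

\begin{lemma}\label{lem:perturb}
The pieces can be replaced by disjoint tetrahedra that are generic for the convex hull of
every subset of the vertices of $Q$, without decreasing the number of regular vertices.
If all pieces are segments, they can instead be replaced by disjoint segments generic for
$Q$, so that the regular vertices persist and have their contacts on the same faces of $Q$.
If $Q$ has integer vertices and the input has integer coordinates bounded by $U\ge n$, then,
after scaling, the new sites have integer coordinates bounded by $U^{O(1)}$.
\end{lemma}
\begin{proof}
Shrink each piece slightly about its centroid, so that the pieces become disjoint. Then
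replace it by a generic tetrahedron, or segment, very close to it. Let $\eta$ bound the
Hausdorff distance from each piece to its replacement. Near a regular vertex, the map
$\gamma$ stays continuous and changes by $O(\eta)$. By Brouwer's theorem it still has a zero
close to the vertex when $\eta$ is small. This zero is a free placement that touches four
distinct new sites, and so it is a regular vertex. For segments, the faces on which the
contacts occur are determined by strict inequalities and do not change.

For integer input, the vertices solve linear systems of constant size with integer data.
So the distances between vertices, the radii of the neighborhoods on which $\gamma$ is affine
and no further piece is met, and the norms of the maps $\gamma^{-1}$ all lie between
$U^{-O(1)}$ and $U^{O(1)}$. Hence $\eta=U^{-O(1)}$ suffices, and a grid of spacing
$U^{-O(1)}$ contains a generic choice.
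\end{proof}

From now on $S$ is generic. A \emph{contact} of a free placement is a face of an obstacle
that contains the placement in its relative interior. The contact is \emph{simple} if this
face is a facet. Its \emph{label} is the corresponding face $g$ of $K$, which we identify
with its set of vertices. We use three kinds of features of the set of free placements.
\begin{itemize}
\item A \emph{vertex} is a free placement whose contacts have codimensions summing to four.
It is \emph{inner} if it has four simple contacts, and \emph{outer} otherwise.
For $K=Q$, the inner vertices are the regular ones.
\item An \emph{edge} is a connected component of the free placements with three given simple
contacts and no other contact.
\item A \emph{sheet} is a connected component of the free placements with two given simple
contacts and no other contact.
\end{itemize}
A sheet is an open polygonal region in a two-dimensional flat, and its corners are vertices.
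Each vertex is incident to $O(1)$ edges and sheets. Near an inner vertex, the free placements
form an orthant with four edges, each of which releases one contact, and six sheets. In
particular, every reflex corner of a sheet is outer. By drawing a cut in a generic direction
from each reflex corner, we divide a sheet with $r$ reflex corners into at most $r+1$ convex
\emph{parts}. We write $N(K)$ for the number of vertices.

\section{Free Placements and Their Contacts}\label{sec:free}

\subsection{Basic properties}

\begin{lemma}\label{lem:outer}
The number of outer vertices is $O(n^2\alpha(n))$.
\end{lemma}
\begin{proof}
An outer vertex lies on one of the $O(n)$ closed two-dimensional faces of the obstacles.
Such a face $F$ consists of the placements in which a given vertex of the body lies on a
given edge of a site, or vice versa. Parametrize $F$ by $\rho$ and by the relative position
$\tau\in[0,1]$ of the contact point on that edge. For fixed $\tau$, the placements grow about
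the contact point as $\rho$ increases, so they are nested. Hence any other obstacle meets $F$
in a convex polygon of constant complexity that is closed under increasing $\rho$. Its sides
are straight in the coordinates $(\tau,\rho)$ in the first case, and $(\tau,-1/\rho)$ in the
second. The vertices on $F$ are thus breakpoints of the lower envelope of $O(n)$ segments,
and there are $O(n\alpha(n))$ of those~\cite{HS}.
\end{proof}

For a point $w$, let $\omega_w:=(-w,1)\in\Real^4$. Moving in this direction enlarges a
placement about its copy of $w$. A simple contact with label $g$ is locally a constraint
\[ c(t,\rho):=\langle\nu,t\rangle+\rho\max_{k\in K}\langle\nu,k\rangle\le\text{const}, \]
where the maximum is attained exactly on $g$. Thus, for $w\in V$,
\begin{equation}\label{eq:scale}
c(\omega_w)\ge0,\quad\text{with equality if and only if } w\in g.
\end{equation}

Define the \emph{height} of a placement to be $\rho+\langle u,t\rangle$, for a small generic
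vector $u$. It increases along each $\omega_w$ with $w\in V$. A placement that touches two
sites has $\rho$ bounded away from zero, and $|t|$ bounded by a linear function of $\rho$.
So the closure of every edge and every sheet has a lowest point, which is a vertex.
An inner vertex is a \emph{top} of an incident sheet if both of its edges on that sheet
descend. A sheet is \emph{plain} if it has no outer corner.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
\item Suppose that the labels of some of the contacts of an inner vertex have a common
element. Then some descending edge keeps all of these contacts.
\item Every inner vertex has at least two descending edges, so it is a top of some sheet.
\item An edge whose three labels have a common element has an outer endpoint.
A sheet with disjoint labels is bounded. A plain sheet has disjoint labels and is convex.
\item The sheets that are not plain have $O(n^2\alpha(n))$ parts and tops in total.
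\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $w$ be the common element. By~\eqref{eq:scale}, the direction $-\omega_w$ keeps the
given contacts and violates no constraint. So it is a nonnegative combination of the edges
that keep these contacts. Since it descends, one of those edges descends.

(ii) Apply (i) to one contact at a time. For each of the four edges we obtain a descending
edge different from it.

(iii) If the labels of an edge or a sheet have a common element, its lowest vertex is outer
by (i). In an unbounded sheet, $\rho$ is unbounded while the two contact points stay on
bounded sites, so the labels intersect. A plain sheet has no reflex corner.

(iv) This follows from Lemma~\ref{lem:outer}, as each part contains at most one top.
\end{proof}

We distinguish four types of inner vertices by their labels.
\begin{itemize}
\item \textit{Partition:} the four labels are pairwise disjoint and cover $V$.
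\item \textit{Path:} $V=\{w_1,w_2,w_3\}$ and the labels are $w_1$, $w_1w_2$, $w_2w_3$, $w_3$.
\item \textit{Cycle:} $V=\{w_1,\dots,w_4\}$ and the labels are
$w_1w_2$, $w_2w_3$, $w_3w_4$, $w_4w_1$.
\item \textit{Double:} the labels are $e,e,f,f$, where $e$ and $f$ are disjoint edges
covering $V$.
\end{itemize}
In the last three types every element of $V$ is covered exactly twice, so any three labels
determine the fourth. A double vertex exists only when $K$ is a tetrahedron. Indeed, if $e$
and $f$ were coplanar, then scaling about the common point of their lines, or translating
along them, would keep all four contacts.

\begin{lemma}\label{lem:alternate}
No plain sheet has only path vertices, or only cycle vertices, as its corners.
\end{lemma}
\begin{proof}
Suppose that there is such a sheet, and let $g,h$ be its disjoint labels. The third labels of
its sides alternate between the two remaining labels $k,k'$. Up to symmetry there are two
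cases.

In the first case $g=w_1w_2$ and $k=w_2w_3$, and $(h,k')$ is $(w_3,w_1)$ or
$(w_3w_4,w_4w_1)$. By~\eqref{eq:scale}, there are $\lambda,\mu>0$ such that
$\omega=\lambda\omega_{w_1}-\mu\omega_{w_2}$ keeps both contacts of the sheet. Every
constraint with label $k$ has $c(\omega)>0$, and every constraint with label $k'$ has
$c(\omega)<0$. But the sides of a convex polygon with $c(\omega)>0$ are consecutive, so the
labels cannot alternate.

In the second case $g=w_1$, $h=w_3$, $k=w_1w_2$, and $k'=w_2w_3$. There are $\lambda,\mu>0$
such that $\omega=\omega_{w_2}-\lambda\omega_{w_1}-\mu\omega_{w_3}$ keeps both contacts. Now
$c(\omega)<0$ for all sides, which is impossible in a bounded polygon.
\end{proof}

\subsection{Reduction to tetrahedra}

In this subsection the sites are tetrahedra. For $w\in V$, let $K_w$ be the convex hull of
$V\setminus\{w\}$, and put
\[ M:=n^2\alpha(n)+\sum_{w\in V}N(K_w). \]
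An edge or a vertex \emph{misses} $w$ if none of its labels contains $w$.

\begin{lemma}\label{lem:planar}
All but $O(M)$ of the edges that miss $w$ have the following property: each of the three
incident sheets is plain and has at most two sides that miss $w$.
\end{lemma}
\begin{proof}
When $K$ is replaced by $K_w$, the obstacles shrink, and their facets whose labels do not
contain $w$ are unchanged. Fix two such facets and consider the flat in which they meet.
In this flat, every sheet for $K$ lies in a sheet for $K_w$, and every edge for $K$ that
misses $w$ lies in an edge for $K_w$.

Form a bipartite graph as follows. On one side are the edges for $K_w$ with the two given
contacts. On the other side are the parts of the sheets for $K$ that are not plain, and the
plain sheets for $K$ with at least three sides that miss $w$. Join a polygon to each edge
that contains one of its sides. The polygons are convex, and the open polygons and the open
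edges are all disjoint. So the graph is simple and planar, and it has at most twice as many
arcs as nodes.

Summed over all flats, let $I$ be the number of arcs, $m_0$ the number of edge nodes, $m_1$
the number of parts, and $m_2$ the number of plain sheets used. Then $m_0=O(N(K_w))$,
$m_1=O(n^2\alpha(n))$, and $m_2\le I/3$. From $I\le2(m_0+m_1+m_2)$ we get
$I\le 6(m_0+m_1)=O(M)$. Each edge that violates the stated property gives an arc of its own.
\end{proof}

Call a vertex \emph{cheap} if at least one of the following holds.
\begin{enumerate}[(1)]
\item It is outer, or it is joined by an edge to an outer vertex.
\item It is a top of a sheet that is not plain.
\item For some $w$, it misses $w$ or is an endpoint of an exceptional edge of
Lemma~\ref{lem:planar}.
\item One of its labels is two-dimensional, and two of the other labels intersect.
\end{enumerate}
There are $O(M)$ cheap vertices. For (3), note that an inner vertex that misses $w$ is a
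vertex for $K_w$. In case (4), an inner vertex is an endpoint of a side of a non-plain sheet,
and the third label of this side is two-dimensional. The sides of a sheet with a given
two-dimensional third label are parallel, so each part has $O(1)$ of them.

\begin{lemma}\label{lem:types}
A vertex that is not cheap is of one of the four types above.
\end{lemma}
\begin{proof}
We collect three facts on its labels. First, no three have a common element, by (1) and
Lemma~\ref{lem:basic}(iii). Second, any three of them cover $V$ or are pairwise disjoint, by
(3) and Lemma~\ref{lem:basic}(iii). Third, no label $g$ meets all three others. Otherwise,
by Lemma~\ref{lem:basic}(i), any two of the three edges that keep the contact with label $g$
include a descending one. Then two of them descend, and they span a sheet with intersecting
labels, contrary to (2).

The labels cover $V$, so if they are pairwise disjoint we have a partition vertex.
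Otherwise, call them $g,g',h,h'$ with $g\cap g'\neq\emptyset$. Both $g,g',h$ and $g,g',h'$
cover $V$. Suppose that $g,h,h'$ do not. Then they are pairwise disjoint. An element outside
$g\cup g'$ would lie in $h\cap h'$, so $g\cup g'=V$. Thus $g'$ contains $h$ and $h'$,
contrary to the third fact. The same argument applies to $g',h,h'$. Hence any three labels
cover $V$, and every element of $V$ is covered exactly twice.

If a label were two-dimensional, the other three would be pairwise disjoint by (4). That
label would then be all of $V$, again contrary to the third fact. So every label is a vertex
or an edge of $K$, and $|V|\le4$. No vertex of $K$ is the label of two contacts, since the
sites are disjoint. This leaves the path type for $|V|=3$, and the cycle and double types for
$|V|=4$.
\end{proof}

\begin{lemma}\label{lem:nondouble}
All but $O(M)$ vertices are double.
\end{lemma}
\begin{proof}
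Two adjacent vertices that are not cheap share three labels, so by Lemma~\ref{lem:types} they
have the same type and the same four labels.

A path or cycle vertex that is not cheap is the unique top of a plain sheet. By
Lemma~\ref{lem:alternate}, this sheet has a cheap corner. So there are $O(M)$ such vertices.

Let $z$ be a partition vertex. We claim that some cheap vertex is within six edges of $z$;
since degrees are bounded, this proves the lemma. Suppose not. Then all vertices within this
distance have the same labels $g_1,\dots,g_4$. Let $\pi_i$ be the move along the edge that
releases the contact with label $g_i$. It is an involution.

At a vertex within three edges of $z$, consider the sheet that releases $g_i$ and $g_j$.
Going around it, the third labels of five consecutive sides are $g_i,g_j,g_i,g_j,g_i$. The
sides with third label $g_i$ miss any $w\in g_j$. By (3), the sheet is plain and has at most
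two such sides. So it is a quadrilateral, which means that $\pi_i$ and $\pi_j$ commute.

Therefore the at most eight vertices obtained from $z$ by applying subsets of
$\{\pi_1,\pi_2,\pi_3\}$ form a set closed under these three moves. The lowest of them has
three ascending edges, contradicting Lemma~\ref{lem:basic}(ii).
\end{proof}

We have $N(K)=0$ when $K$ is a point. Induction on $|V|$ gives the reduction.

\begin{corollary}\label{cor:reduction}
We have $N(Q)=O(n^2\alpha(n)+D)$, where $D$ is the total number of double vertices for the
tetrahedra spanned by vertices of $Q$.
\end{corollary}

\section{Number of Voronoi Vertices}\label{sec:number}

This section proves the following two theorems.

\begin{theorem}\label{thm:upper}
The Voronoi diagram under $d_Q$ of disjoint polyhedral sites in general position, of total
complexity $n$, has $O(n^2\alpha(n)\log n)$ vertices.
\end{theorem}

\begin{theorem}\label{thm:lower}
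For every three-dimensional convex polytope $Q$, there are $n$ lines in general position
whose Voronoi diagram under $d_Q$ has $\Omega(n^2\alpha(n)^2)$ vertices.
\end{theorem}

\subsection{Upper bound}\label{sec:upper}

By Lemma~\ref{lem:perturb} and Corollary~\ref{cor:reduction}, it suffices to count the double
vertices for a tetrahedron $K$ and a fixed pair $e,f$ of opposite edges. Such a vertex
touches four edges of sites. Applying Lemma~\ref{lem:perturb} again, now to $K$ and the edges
of the sites, we may assume that $S$ is a generic set of $n$ disjoint \emph{segments}.

\begin{lemma}\label{lem:segments}
Any $m$ of the segments have $O(m^2\alpha(m))$ vertices that are not double.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:outer} and~\ref{lem:basic}, the bound holds for the outer vertices, the
inner vertices in which three labels have a common element, and the tops of non-plain sheets.
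Every label of a simple contact now has at least two elements, so any other vertex is a cycle
or double vertex. Each remaining cycle vertex is the unique top of a plain sheet. A cycle
vertex is not adjacent to a double vertex, so by Lemma~\ref{lem:alternate} this sheet has a
corner that we have already counted.
\end{proof}

Choose linear functions $x_1,x_2,y_1,y_2$ on $\Real^3$, given by the outer normals of the
facets of $K$, so that the placements are the tetrahedra
\[ \{x_1\le X_1,\ x_2\le X_2,\ y_1\le Y_1,\ y_2\le Y_2\}, \]
with $e$ on the line $(y_1,y_2)=(Y_1,Y_2)$ and $f$ on the line $(x_1,x_2)=(X_1,X_2)$.
None of the four functions is constant on a site. If a segment $a$ has a simple contact with
label $e$, then along its line $y_2$ is a decreasing affine function of $y_1$, which we
write as $y_2=a(y_1)$. We will often use the following observation on such a segment.
\begin{quote}
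$(\ast)$ \textit{If an interior point of $a$ has $x_1<X_1$, $x_2<X_2$, $y_i=Y_i$, and
$y_{3-i}<Y_{3-i}$ for some $i\in\{1,2\}$, then the placement is not free.}
\end{quote}
Indeed, moving the point slightly along $a$ makes all four inequalities strict.

From now on we consider only the \emph{$(a,b)$-sheets}, in which a segment $a$ touches $e$
and a segment $b$ touches $f$. On their flat we use the coordinates $(x,y):=(X_1,Y_1)$.
A side whose third contact has label $e$ is horizontal, and one whose third contact has
label $f$ is vertical. We call a sheet a \emph{rectangle} if all its corners are double; it
is then an axis-parallel rectangle.

A side of a sheet $\phi$ is \emph{bad for $\phi$} if $\phi$ is not a rectangle, or if $\phi$
grows into a sheet that is not a rectangle when the third segment of this side is deleted.

\begin{lemma}\label{lem:bad}
For any $m$ of the segments, the following hold.
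\begin{enumerate}[(i)]
\item There are $O(m^2\alpha(m))$ bad sides.
\item If $k$ sheets merge into one when a segment $c$ is deleted, then at least $k-1$ of them
have a bad side whose third segment is $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $O_c$ has at most one facet with label $e$, and at most one with label $f$.

(i) A convex part has at most four right angles. So, by Lemma~\ref{lem:segments}, the sheets
that are not rectangles have $O(m^2\alpha(m))$ sides in total.

Now let $\phi$ be a rectangle with a bad side, say the upper one, with third segment $c$.
Let $\phi^*\supset\phi$ be the sheet obtained by deleting $c$. Slide the side upwards in
$\phi^*$ until it first contains a corner of $\phi^*$. If all corners on it were double, they
would be its two endpoints, and $\phi^*$ would be a rectangle. So it contains a corner $z$
that is not double, and we charge the side to $z$.

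Given $z$ and the two contacts of $\phi^*$, we recover $O_c$ as the obstacle that contains
$z$ in its interior or, if there is none, as the first new obstacle met when moving down from
$z$. This determines the side. So each placement is charged $O(1)$ times. Moreover, $z$ is
defined by at most four segments and is in the interior of at most one obstacle. If we keep
each segment with probability $1/2$, then $z$ is a vertex of the sample with probability at
least $2^{-5}$. Lemma~\ref{lem:segments} now gives the bound.

(ii) Let $k\ge2$, and let $\phi^*$ be the merged sheet. Each of the $k$ sheets has a side on
$O_c$. If $\phi^*$ is not a rectangle, all these sides are bad. Otherwise, a side on $O_c$
that is not bad belongs to a rectangle. The two adjacent sides come from other segments, so
it is a horizontal or vertical chord of $\phi^*$. There is at most one such chord in each
direction. There cannot be one in both directions, since two sides of a convex polygon do not
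cross. So at most one side on $O_c$ is not bad.
\end{proof}

Put a \emph{mark} at the center of every rectangle of $S$. Let $R$ contain each segment
independently with probability $p$. Let $\Phi(p)$ be the expected number of $(a,b)$-sheets
of $R\cup\{a,b\}$ that contain a mark, summed over all ordered pairs $(a,b)$. Thus $\Phi(1)$
is the number of rectangles of $S$. By Lemma~\ref{lem:bad}(i), the number of double vertices
is at most $4\Phi(1)+O(n^2\alpha(n))$.

\begin{lemma}\label{lem:sample}
For $0<p\le1$, we have $\Phi(1)\le\Phi(p)+O(n^2\alpha(n)\log(1/p))$.
\end{lemma}
\begin{proof}
The function $\Phi$ is a polynomial in $p$. Its derivative is the sum, over all distinct
$a,b,c$, of the expected decrease in the number of marked $(a,b)$-sheets when $c$ is deleted
from $R\cup\{a,b,c\}$. By Lemma~\ref{lem:bad}(ii), this decrease is at most the number of bad
sides of $(a,b)$-sheets with third segment $c$. The set $R\cup\{a,b,c\}$ is distributed as
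$R$ conditioned on containing $a,b,c$. Hence
\[ \Phi'(p)\le p^{-3}\,\mathbb{E}[\text{number of bad sides for }R]
   = p^{-3}\,O\bigl(\alpha(n)\,\mathbb{E}[\,|R|(|R|-1)\,]\bigr)=O(n^2\alpha(n)/p). \]
Integrating from $p$ to $1$ proves the lemma.
\end{proof}

In the same way, $\Phi(p)$ is at most $p^{-2}$ times the expected number of sheets of $R$,
which is $O(\mathbb{E}|R|^4)$. So $\Phi(1/n)=O(n^2)$, and Theorem~\ref{thm:upper} follows.

\subsection{Lower bound}

Wiernik and Sharir~\cite{WS} constructed $m$ segments in the plane whose lower envelope has
$\Omega(m\alpha(m))$ breakpoints. Let $W$ be such a set, in general position, with
$m=\lfloor n/2\rfloor$. It has $\Omega(m\alpha(m))$ \emph{visible crossings}: points where
two segments cross, and which no other segment passes through or below.

Choose a facet of $Q$, an edge $f$ that leaves it at a vertex $w$, and an edge $e$ of the
facet not incident to $w$. The lines of $e$ and $f$ are skew. So the positions of their two
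copies form an affine coordinate system on the space of placements.

Take affine coordinates $(\xi,\eta,\zeta)$ on $\Real^3$ in which
$e=[0,1]\times\{0\}\times\{0\}$ and $\zeta<0$ on $Q\setminus e$. For some constant $c>0$,
every point of $Q$ satisfies $\zeta\le-c\operatorname{dist}(\cdot,e)$. Parametrize each
$\sigma\in W$ affinely as $(\eta_\sigma(\xi),\zeta_\sigma(\xi))$ for $0\le\xi\le1$. For a
small $\delta>0$, define the line
\[ L_\sigma:=\{(\xi,\ \delta\eta_\sigma(\xi),\ \delta^2\zeta_\sigma(\xi))\mid\xi\in\Real\}. \]
Construct $m$ more lines near $f$ in the same way.

\begin{lemma}\label{lem:lower}
If $\delta$ is small enough, then every ordered pair of visible crossings of $W$ gives a
distinct regular vertex for these $2m$ lines.
\end{lemma}
\begin{proof}
Let $(\eta^*,\zeta^*)$ be the first crossing. Take the placement $Q_\delta$ whose copy
$e_\delta$ of $e$ lies on the line $\{\eta=\delta\eta^*,\ \zeta=\delta^2\zeta^*\}$, and whose
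copy of $f$ is positioned likewise by the second crossing. It tends to $Q$ as $\delta\to0$.

Suppose that the point of $L_\sigma$ with parameter $\xi$ lies in $Q_\delta$, at distance $d$
from $e_\delta$. Then $\xi$ is bounded, and
\[ c\,\delta\,|\eta_\sigma(\xi)-\eta^*|\ \le\ c\,d\ \le\ \delta^2(\zeta^*-\zeta_\sigma(\xi)). \]
If this happens for arbitrarily small $\delta$, then in the limit we obtain $\xi\in[0,1]$
with $\eta_\sigma(\xi)=\eta^*$ and $\zeta_\sigma(\xi)\le\zeta^*$. So $\sigma$ is one of the
two crossing segments. For these two, $\zeta^*-\zeta_\sigma(\xi)$ is proportional to
$\eta_\sigma(\xi)-\eta^*$, so for small $\delta$ the inequality forces both to vanish. Their
lines thus touch $Q_\delta$ only at interior points of $e_\delta$, and these two contacts fix
the line of $e_\delta$. The same holds at $f$. Hence $Q_\delta$ is free and has exactly four
independent simple contacts.
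\end{proof}

Such vertices persist when the lines are perturbed into general position. This gives
$\Omega((m\alpha(m))^2)$ vertices and proves Theorem~\ref{thm:lower}.

\section{Sites with Integer Coordinates}\label{sec:integer}

Now suppose that $Q$ has integer vertices, and that the sites have integer coordinates of
absolute value at most $U\ge n$; a line is given by two such points. We keep the setting of
Section~\ref{sec:upper}. By Lemma~\ref{lem:perturb}, the segments have integer coordinates
bounded by $U^{O(1)}$, and we may take $x_1,x_2,y_1,y_2$ with integer coefficients.

We will show that $\Phi(p)=O(n^2\alpha(n))$ already for some $p=(\log U)^{-O(1)}$. For most
marked sheets there are segments almost identical to $a$ and $b$ that cut off the mark on all
four sides. Such segments leave room for only $O(1)$ marks of this kind per pair $(a,b)$.

Let $\eps>0$ be a sufficiently small absolute constant. Constants hidden in $O(\eps)$ are
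absolute. Two numbers are \emph{close} if both are zero, or if their ratio is between
$1/(1+\eps)$ and $1+\eps$.

For a placement in the flat of $(a,b)$, let $A$ be the point on the line of $a$ with
$(y_1,y_2)=(Y_1,Y_2)$, and let $B$ be the point on the line of $b$ with
$(x_1,x_2)=(X_1,X_2)$. So $A$ depends only on $y$, and $B$ only on $x$. The affine functions
\[ r_j:=x_j(B)-x_j(A)\qquad\text{and}\qquad s_i:=y_i(A)-y_i(B) \]
are positive on all $(a,b)$-sheets. So are the two \emph{end distances} of $a$, measured in
$y_1$ from $A$ to the endpoints of $a$, and likewise those of $b$. We write $\sigma^c_{ij}$
for the slope $dx_j/dy_i$ along a segment $c$. The setting is symmetric under exchanging
$(a,y,r)$ with $(b,x,s)$.

\subsection{Mates}

Fix the sample $R$. For each pair $(a,b)$, consider the marked $(a,b)$-sheets of
$R\cup\{a,b\}$, and choose one mark in each. \emph{Discard} such a sheet if $a\in R$ or
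$b\in R$, or if one of its sides is bad for some sheet of $R\cup\{a,b\}$. By
Lemma~\ref{lem:bad}(i), the expected number of discarded sheets is at most
\begin{equation}\label{eq:discard}
2p\,\Phi(1)+p^{-2}\,O(p^2n^2\alpha(n))=O\bigl(n^2\alpha(n)(1+p\log n)\bigr).
\end{equation}

Every remaining sheet $\phi$ is a rectangle. Let $z$ be its mark. Let $\ell_y(z)$ be the
distance from $z$ to the nearer horizontal side, and $\ell_x(z)$ the distance to the nearer
vertical side. Let $a_0\in R$ be the third segment of that horizontal side. This side also
bounds an $(a_0,b)$-sheet, and it is not bad for that sheet. So when $a$ is deleted, that
sheet grows into a rectangle $F$ of $R\cup\{b\}$, with the same $x$-range as $\phi$.

We \emph{group} the remaining sheets by $F$, and by whether the nearer horizontal side is the
lower or the upper one. We divide each group into \emph{classes}, so that within a class the
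corresponding values of the following quantities are close.
\begin{enumerate}[(C1)]
\item The distance $\ell_y(z)$, the slopes of the functions $a(\cdot)$ and
$a_0(\cdot)-a(\cdot)$, and all $\sigma^a_{ij}$ and $\sigma^a_{ij}-\sigma^b_{ij}$.
\item The two end distances of $a$ at $z$.
\item The numbers $x_j(B_0)-x_j(A(z))$, where $B_0$ is an endpoint of $b$ or the position of
$B$ on a vertical side of $F$.
\item The values, at both ends of the $x$-range of $F$, of the functions
$G_{ij}:=r_j+\sigma^a_{ij}s_i$, which depend only on $x$.
\end{enumerate}
These are $O(1)$ rational numbers, with numerators and denominators bounded by $U^{O(1)}$.
So $(\log U)^{O(1)}$ classes per group suffice.

\begin{lemma}\label{lem:mates}
Let $\phi$ and $\phi'$ be distinct sheets in one class, with pairs $(a,b)$ and $(a',b)$ and
marks $z=(x,y)$ and $z'=(x',y')$. Then $|y-y'|\le3\eps\ell_y(z)$. Moreover, the functions
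$a(\cdot)$ and $a'(\cdot)$ have different slopes, and they agree at a point between $y$
and $y'$.
\end{lemma}
\begin{proof}
We treat a group defined by lower sides; the other case is symmetric. Write $\ell=\ell_y(z)$
and $\ell'=\ell_y(z')$. Let $y_0$ and $y_0'$ be the ordinates of the lower sides. They differ
since $S$ is generic. We may assume $y_0<y_0'$, as we will prove the bound with
$\min\{\ell,\ell'\}$. There are close numbers $\mu,\mu'>0$ such that
\[ a_0(u)-a(u)=\mu(u-y_0)\qquad\text{and}\qquad a_0(u)-a'(u)=\mu'(u-y_0'). \]

Let $T$ be the ordinate of the upper side of $\phi$, and let $c\in R$ be its third segment.
The point of $c$ with $(y_1,y_2)=(T,a(T))$ has $x_1<X_1$ and $x_2<X_2$ throughout the open
$x$-range of $F$. Since $a(T)<a_0(T)$, observation $(\ast)$ shows that $F$ does not extend
above $T$. As $F$ extends above $y_0'$, we get $T>y_0'$.

Put $u:=\min\{T,y'\}$. We claim that $a'(u)\le a(u)$. If $y'<T$, then $(x',y')$ lies in
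$\phi$, and the claim follows from $(\ast)$ applied to $a$ and the mark $z'$, which is free
for all of $S$. Otherwise $(x',T)$ lies in $\phi'$, and the claim follows from $(\ast)$
applied to $c$. The claim says that
\[ \mu(y_0'-y_0)\le(\mu'-\mu)(u-y_0'). \]
Thus $\mu'>\mu$ and $y_0'-y_0\le\eps\ell'$. Since $y=y_0+\ell$ and $y'=y_0'+\ell'$, we obtain
$|y-y'|\le3\eps\min\{\ell,\ell'\}$.

In particular, the coordinates of each mark lie in the other rectangle. Applying $(\ast)$ to
both marks gives $a(y)\le a'(y)$ and $a'(y')\le a(y')$, which proves the last statement.
\end{proof}

We call $a'$ an \emph{$a$-mate} of $\phi$. All but two sheets of a class have an $a$-mate
whose slope is larger than that of $a(\cdot)$, and another whose slope is smaller.
Define $b$-mates symmetrically. A remaining sheet is \emph{good} if it has both kinds of
$a$-mates and both kinds of $b$-mates; its mark is then also called good.

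A positive function \emph{drops} from $z$ to $\bar z$ if its value at $\bar z$ is at most one
tenth of its value at $z$. We write $\Delta$ for the change of a quantity from $z$ to
$\bar z$. The next lemma records what it takes for $\bar z$ to avoid the mates of $z$.

\begin{lemma}\label{lem:avoid}
Let $z$ and $\bar z$ be good marks of $(a,b)$ with $|\Delta y|>3\eps\ell_y(z)$, and suppose
that no end distance of $a$ drops from $z$ to $\bar z$. Then for each $i\in\{1,2\}$ there is
$j\in\{1,2\}$ such that $r_j(\bar z)$ is at most $O(\eps)$ times each of the following:
\begin{enumerate}[(i)]
\item $r_j(z)+|\Delta Y_i|\cdot\min\{|\sigma^a_{ij}|,\,|\sigma^a_{ij}-\sigma^b_{ij}|\}$;
\item $|c_0|+|c_1Z(\bar z)|+|c_2s_i(\bar z)|$, if $Z$ depends only on $x$ and
$r_j=c_0+c_1Z+c_2s_i$;
\item $|c_0|+|c_1Z(\bar z)|$, if $Z$ depends only on $y$ and $r_j=c_0+c_1Z+c_2t_b$ for an end
distance $t_b$ of $b$.
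\end{enumerate}
Here $Z$ is any nonconstant affine function that is positive on the sheet of $z$ and has
$Z(\bar z)\ge Z(z)$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_y(z)$. By Lemma~\ref{lem:mates}, there is an $a$-mate $a'$ such that
$a'(\cdot)<a(\cdot)$ at the ordinate of $\bar z$. Let $A'_0$ be the contact point of $a'$ at
its own mark. For a placement in the flat of $(a,b)$, let $A'$ be the point on the line of
$a'$ with $y_i=Y_i$. At $\bar z$ this point has $y_{3-i}<Y_{3-i}$.

The functions $a(\cdot)$ and $a'(\cdot)$ have close slopes, and they agree within
$3\eps\ell$ of the ordinate of $z$. Hence
\[ |y_1(A'(z))-y_1(A'_0)|=O(\eps\ell)\qquad\text{and}\qquad
   \Delta y_1(A')=(1+O(\eps))\Delta y. \]
For an end distance $t$ of $a$, we have $\ell\le t(z)$ and $|\Delta y|\le t(z)+t(\bar z)$.
So, by (C2), the corresponding signed distance for $A'(\bar z)$ on $a'$ is
$t(\bar z)+O(\eps)(t(z)+t(\bar z))$. This is positive because $t$ does not drop. Thus
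$A'(\bar z)$ is an interior point of $a'$.

Since $\bar z$ is free, $(\ast)$ gives an index $j$ with $x_j(A'(\bar z))\ge X_j$.
Setting $E:=x_j(A')-x_j(A)$, this says $r_j(\bar z)\le E(\bar z)$. It remains to bound $E$.
Put $\delta:=|x_j(A'_0)-x_j(A(z))|$. By (C1),
\begin{equation}\label{eq:error}
|E(z)|\le\delta+O(\eps\ell|\sigma^a_{1j}|)\qquad\text{and}\qquad
|\Delta E|\le\eps|\Delta Y_i|\min\{|\sigma^a_{ij}|,|\sigma^a_{ij}-\sigma^b_{ij}|\}.
\end{equation}

(i) The function $r_j$ is nonnegative on the closed rectangle of $z$, so
$\ell|\sigma^a_{1j}|\le r_j(z)$. Interpolating (C3) between the two vertical sides gives
$\delta\le\eps r_j(z)$. Now apply~\eqref{eq:error}.

(ii) Here $c_2=-\sigma^a_{ij}$ and $c_0+c_1Z=G_{ij}$. Let $G'_{ij}$ be the corresponding
function for $a'$. Then
\[ E=(G_{ij}-G'_{ij})-(\sigma^a_{ij}-\sigma^{a'}_{ij})s_i. \]
As a function of $y_i(B)$, the slope of $G_{ij}$ is $\sigma^b_{ij}-\sigma^a_{ij}$. So
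$G_{ij}$ and $G'_{ij}$ have close slopes. By (C4), they also have close values on the
vertical side where $Z$ takes its smaller value $Z_0\in[0,Z(z)]$. Therefore
\[ |E(\bar z)|\le\eps(|c_0|+|c_1|Z_0)+\eps|c_1|(Z(\bar z)-Z_0)+\eps|c_2|s_i(\bar z). \]

(iii) Here $c_0+c_1Z=x_j(B_0)-x_j(A)$ for an endpoint $B_0$ of $b$. So (C3) gives
$\delta\le\eps|c_0+c_1Z(z)|$. Since $Z$ is positive on the rectangle, we have
$\ell|\sigma^a_{1j}|\le|c_1|Z(z)$. Also $|\sigma^a_{ij}\Delta Y_i|=|c_1\Delta Z|$. Now
apply~\eqref{eq:error}.
\end{proof}

\subsection{Counting the good marks}

\begin{lemma}\label{lem:good}
Each pair $(a,b)$ has $O(1)$ good marks.
\end{lemma}
\begin{proof}
At the cost of a factor four, assume that at all the marks the same endpoints of $a$ and $b$
are the nearer ones. Let $t_a$ and $t_b$ be the end distances to these endpoints. The other
two end distances cannot drop.

We first claim that, for any two good marks $z$ and $\bar z$, one of the triples
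$\{r_1,r_2,t_a\}$ and $\{s_1,s_2,t_b\}$ contains a function that drops from $z$ to $\bar z$
and another that drops from $\bar z$ to $z$. By Lemma~\ref{lem:avoid}(i), applied in both
directions, this holds for the first triple provided that $|\Delta y|$ exceeds both
$3\eps\ell_y(z)$ and $3\eps\ell_y(\bar z)$, and that for some $i$ and both $j$,
\begin{equation}\label{eq:stable}
|\Delta Y_i|\min\{|\sigma^a_{ij}|,|\sigma^a_{ij}-\sigma^b_{ij}|\}\le3\,(r_j(z)+r_j(\bar z)).
\end{equation}

Suppose that $|\Delta x|\le3\eps\ell_x(z)$. Then the two rectangles have overlapping
$x$-ranges, and hence disjoint $y$-ranges. This gives the condition on $|\Delta y|$.
Also $|\Delta X_j|\le3\eps r_j(z)$ and $\sigma^a_{ij}\Delta Y_i=\Delta X_j-\Delta r_j$, which
gives~\eqref{eq:stable}. The same argument works with $z$ and $\bar z$ exchanged, and with
$x$ and $y$ exchanged.

So we may assume that $|\Delta x|>3\eps\ell_x$ and $|\Delta y|>3\eps\ell_y$ at both marks.
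Put $u:=\Delta A$ and $v:=\Delta B$, and consider the four ratios
\[ \lambda_j:=\frac{|\Delta r_j|}{|x_j(u)|}\qquad\text{and}\qquad
   \mu_i:=\frac{|\Delta s_i|}{|y_i(v)|}. \]
By symmetry, assume that the smallest of them is $\mu_i$. If $\lambda_j\ge1$, then
$|\sigma^a_{ij}\Delta Y_i|=|x_j(u)|\le|\Delta r_j|$. Otherwise $|x_j(v)|\le2|x_j(u)|$, and
\[ |(\sigma^a_{ij}-\sigma^b_{ij})\Delta Y_i|
 =\Bigl|x_j(u)-x_j(v)\frac{y_i(u)}{y_i(v)}\Bigr|
 =\Bigl|\Delta r_j+x_j(v)\frac{\Delta s_i}{y_i(v)}\Bigr|
 \le|\Delta r_j|+2|x_j(u)|\mu_i\le3|\Delta r_j|. \]
This proves~\eqref{eq:stable} and the claim.

An ordered pair of distinct functions from one triple defines a strict partial order:
$z\prec\bar z$ if the first drops from $z$ to $\bar z$ and the second drops from $\bar z$ to
$z$. Any two good marks are comparable in one of these twelve orders. So distinct marks have
distinct vectors of ranks, and it suffices to bound the length of a chain.

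Consider a chain of length $k$, without loss of generality for the triple
$\{r_1,r_2,t_a\}$. We claim that at least $k/2$ consecutive marks of it, traversed in a
suitable direction, satisfy the following: at every step some fixed $r_j$ drops, while some
affine function $Z$ of $y$, positive on all sheets, grows by a factor of at least $5$.

If one of the two functions defining the order is $t_a$, take $Z=t_a$. Otherwise, assume that
$r_1$ drops and $r_2$ grows. Choose $\lambda>0$ so that $\lambda x_1+x_2$ is constant on $b$,
and put $Z:=\lambda r_1+r_2$, which depends only on $y$. On the portion of the chain where
$\lambda r_1\le r_2$, the function $Z$ grows by a factor of at least $5$ and $r_1$ drops.
On the other portion, traversed backwards, $Z$ grows in the same way and $r_2$ drops.
This proves the claim. Note that $\Delta Z$ grows by a factor of at least $4$ from one step to
the next.

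We use the following fact twice. Take three terms, of which one is constant, one grows by a
factor of at least $5$ at each step, and one drops at each step. Then the absolute value of
their sum is at least a fifth of the sum of their absolute values at all but $O(1)$ steps.
Indeed, a failure requires two nonzero terms whose absolute values are within a factor $3$,
and this happens at most twice for each pair.

First consider the $b$-mates. At a step from $z$ with $|\Delta x|\le3\eps\ell_x(z)$, the drop
of $r_j$ implies that $|\Delta x_j(A)|$ is between $r_j(z)/2$ and $2r_j(z)$. This happens at
most once, because $\Delta x_j(A)$ is proportional to $\Delta Z$. At the other steps we apply
the symmetric version of Lemma~\ref{lem:avoid}(ii), writing each of $s_1$ and $s_2$ in the
form $c_0+c_1Z+c_2r_j$. By the fact above, its conclusion is false at all but $O(1)$ steps.
Hence $t_b$ drops at all but $O(1)$ steps. If $k$ is large, we obtain $\Omega(k)$ consecutive
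steps at which $t_b$ drops and $Z$ grows.

Now consider the $a$-mates at these steps. We have $|\Delta y|>3\eps\ell_y(z)$, since
otherwise $\Delta Z\le3\eps Z(z)$. The function $t_a$ can drop only at the last step, since
the following step would be at least four times as long and would make $t_a$ negative.
So Lemma~\ref{lem:avoid}(iii) applies at all the other steps, with each of $r_1$ and $r_2$
written in the form $c_0+c_1Z+c_2t_b$. By the fact above, its conclusion holds at only $O(1)$
steps. Therefore $k=O(1)$.
\end{proof}

We can now prove the last theorem.

\begin{theorem}\label{thm:integer}
Let $Q$ have integer vertices. Consider lines or disjoint polyhedral sites in general
position, of total complexity $n$, with integer coordinates of absolute value at most
$U\ge n$. Their Voronoi diagram under $d_Q$ has $O(n^2\alpha(n)\log\log U)$ vertices.
\end{theorem}
\begin{proof}
Each rectangle $F$ defines at most two groups. So the expected number of groups is at most
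$O(1/p)$ times the expected number of rectangles of $R$. By Section~\ref{sec:upper}, this is
$O(p\,n^2\alpha(n)\log n)$. The same holds for the groups that define the $b$-mates.
For some constant $c$, each group has $O(\log^cU)$ classes, and each class prevents at most
two sheets from being good. Together with~\eqref{eq:discard} and Lemma~\ref{lem:good}, this
gives
\[ \Phi(p)=O\bigl(n^2\alpha(n)\,(1+p\log^cU\log n)\bigr). \]
Take $p:=(\log U)^{-c-1}$. Then $\Phi(p)=O(n^2\alpha(n))$, and Lemma~\ref{lem:sample} yields
$\Phi(1)=O(n^2\alpha(n)\log\log U)$. This bounds the number of double vertices, and the
theorem follows from Lemma~\ref{lem:perturb} and Corollary~\ref{cor:reduction}.
\end{proof}

\end{document}
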